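\documentclass[12pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}
\setlist[enumerate]{label=(\roman*)}
\newcommand{\C}{\mathcal C}
\newcommand{\V}{\mathcal V}
\newcommand{\HH}{\mathbb H^3}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\FP}{\operatorname{FPdim}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rk}}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}
\newtheorem{construction}[definition]{Construction}
\numberwithin{equation}{section}

\begin{document}

\title{Permutation defects and hyperbolic volume\\ in Reshetikhin-Turaev TQFT}
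\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Surface defects which permute $n$ layers of a Reshetikhin-Turaev theory describe $n$-fold covers of a 3-manifold $M$. We let $n$ tend to infinity, allow arbitrary modifications on a vanishing fraction of the layers, and consider the maximal exponential growth rate of the invariants. For every modular tensor category $\C$ over $\mathbb C$ we prove that on closed hyperbolic 3-manifolds this rate equals $v_\C\cdot\Vol(M)$, with a constant $v_\C$ that depends only on $\C$. The constant is zero if $\C$ is unitary, and strictly positive if $\C$ is not pseudo-unitary. In particular the Yang-Lee category alone gives a formula for the volume of every closed hyperbolic 3-manifold, with no large level limit.
\end{abstract}

\tableofcontents

\section{Introduction}

Defects make it possible to extract many invariants from a single topological quantum field theory (TQFT). For the Reshetikhin-Turaev theory of a modular tensor category~$\C$ \cite{Tu}, line and surface defects were constructed by Carqueville, Runkel and Schaumann \cite{CRS}, following \cite{KS,FSV}. They also began to test what such invariants detect, and showed that they separate certain embedded tori.

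A central question about quantum invariants is whether they detect hyperbolic geometry. The expected answer, the volume conjecture, concerns a sequence of non-unitary categories whose level tends to infinity \cite{CY}. Here we keep the category fixed and take a different limit, which is suggested by surface defects. In this limit we obtain a volume formula for all closed hyperbolic 3-manifolds.

\medskip

The theory $\C^{\boxtimes n}$ has a surface defect for each permutation of its $n$ layers. Triangulate a closed oriented 3-manifold $M$ and place such a defect on every triangle. If the permutations around each edge multiply to the identity, the layers join up to an $n$-fold cover of $M$, and the defect network describes the theory $\C$ on that cover. Otherwise some layers end on line defects, see \cite{BJQ,FS}. We are interested in the regime where the fraction of such exceptional layers tends to zero, and we allow them to be closed up in any way. This leads to the following quantities, whose definition uses only the invariant $Z$ of closed 3-manifolds associated to $\C$.
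\begin{itemize}
\item An \textsl{$\eps$-cover} of $M$ is a closed triangulated 3-manifold $N$ which, apart from a fraction $\eps$ of its tetrahedra, maps to $M$ by a locally injective simplicial map. Its \textsl{degree} $d$ is the average number of sheets (Definition~\ref{def:cover}).
\item With $\log^+=\max(\log,0)$ we set
\begin{equation}\label{eq:F0}
F_0(M)=\lim_{\eps\to0}\ \sup_{\eps\text{-covers }N}\ \frac{\log^+|Z(N)|}{d}\,.
\end{equation}
This number is finite and does not depend on the triangulation.
\item Disjoint copies of one small cover contribute to \eqref{eq:F0}. To remove such finite size effects we pass to deeper and deeper connected finite covers $M'$ of $M$, and define the \textsl{free energy per layer}
\begin{equation}\label{eq:F}
F_\C(M)=\inf_{M'\to M}\ \frac{F_0(M')}{[M':M]}\,.
\end{equation}
\end{itemize}
We prove the following (see Theorem~\ref{thm:main}).

\begin{theorem}\label{thm:intro}
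For every modular tensor category $\C$ over $\mathbb C$ there is a real number $v_\C\geqslant0$ such that
\begin{equation}
F_\C(M)=v_\C\cdot\Vol(M)
\end{equation}
for all closed connected oriented hyperbolic 3-manifolds $M$. We have $v_\C>0$ if one of the mapping class group representations of $\C$ is not unitarisable, and in particular if $\C$ is not pseudo-unitary. If $\C$ is unitary, then $v_\C=0$.
\end{theorem}

The main difficulty is positivity. A TQFT cannot see the inside of a ball, so in deep covers there is no local reason for growth, and the state sum has signs. Our lower bound comes from algebraic geometry. Godfard \cite{Go1} showed that conformal blocks carry Hodge structures. We prove that in the non-unitarisable case they have Hodge subbundles whose slope is bounded below by a multiple of the Hodge class $\lambda$, \textsl{uniformly in the genus}. As the degree of $\lambda$ is multiplicative under fibrewise covers, this forces exponential growth on arbitrarily deep covers of a surface. Ergodic theory then allows us to tile the resulting 3-manifolds almost entirely by the tetrahedra of any prescribed hyperbolic 3-manifold.

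\begin{remark}
\begin{enumerate}
\item For the large level limit of the $\mathrm{SO}(3)$ theory, Detcherry and Kalfagianni proved an upper bound by a multiple of the Gromov norm \cite{DK}. The conjectured growth rate has been established for particular families of manifolds, see e.\,g.\ \cite{BDKY,MWYY}. Theorem~\ref{thm:intro} concerns a different limit and does not imply the volume conjecture.
\item The closest analogue is the theorem that $L^2$-torsion is proportional to hyperbolic volume, see \cite{LS}. L\^e showed that $\Vol(M)/6\pi$ bounds the growth of homology torsion in towers of finite covers \cite{Le}, and this bound is conjectured to be attained, cf.\ \cite{BV}. In the same way, Theorem~\ref{thm:intro} gives
\[
\limsup_{k\to\infty}\frac{\log|Z(M_k)|}{\Vol(M_k)}\leqslant v_\C
\]
for each sequence of finite covers $M_k\to M$ which eventually factors through any given finite cover. We do not prove that genuine covers attain this bound. Our lower bound uses the exceptional layers.
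\item We do not compute $v_\C$ in any case where it is positive. The theorem also leaves the value of $v_\C$ open if all mapping class group representations are unitarisable while $\C$ itself is not unitary.
\item Two of our methods are adapted from earlier work. That holomorphic subbundles of large degree force a flat bundle to grow is the principle behind \cite{EKMZ}. The comparison of two hyperbolic 3-manifolds through finite approximations of the action of one lattice on the cosets of the other was used for integral simplicial volume in \cite{FLPS}, and a related perturbation argument appears in \cite{Bo}.
\end{enumerate}
\end{remark}

Section~\ref{sec:covers} introduces $\eps$-covers and a procedure to retriangulate them. Section~\ref{sec:RT} collects what we need about Reshetikhin-Turaev theory. The slope estimate and its consequence for traces are proved in Section~\ref{sec:growth}, and the tilings are constructed in Section~\ref{sec:hyp}. Section~\ref{sec:volume} combines these results to prove Theorem~\ref{thm:intro} and ends with examples.

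\section{Covers with defects in three dimensions}\label{sec:covers}

This section is purely combinatorial. We define $\eps$-covers and show how to produce them from maps which are not simplicial.

\medskip

All 3-manifolds are oriented, and triangulations are simplicial complexes. We write $\#K$ for the number of tetrahedra of a complex $K$. For a closed subset $A$ of a closed manifold, $\partial A$ denotes its frontier.

Fix a closed connected 3-manifold $M$ with a triangulation $T$. We give $M$ a length metric in which every tetrahedron is a Euclidean or hyperbolic geodesic simplex, and denote by $\ell$ the largest diameter of these simplices. Given a map $f\colon A\to M$, the \textsl{$f$-distance} of two points in $A$ is the infimum of the lengths of $f\circ\gamma$ over all paths $\gamma$ joining them.

\begin{definition}\label{def:cover}
An \textsl{$\eps$-cover} of $(M,T)$ is a triple $(N,W,p)$, where
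\begin{itemize}
\item $N$ is a closed triangulated 3-manifold, not necessarily connected,
\item $W\subset N$ is a non-empty union of tetrahedra with $\#N-\#W\leqslant\eps\,\#W$,
\item $p\colon W\to M$ is simplicial, locally injective and orientation preserving.
\end{itemize}
Its \textsl{degree} is the rational number $d=\#W/\#T$.
\end{definition}

A $0$-cover is an ordinary finite cover, with the usual degree.

\begin{lemma}\label{lem:count}
Let $(N,W,p)$ be an $\eps$-cover of degree $d$, and let $R>0$.
\begin{enumerate}
\item Over each tetrahedron of $T$ there are $d+O(\eps d)$ tetrahedra of $W$.
\item Only $O(\eps d)$ tetrahedra of $W$ come within $p$-distance $R$ of $\partial W$.
\end{enumerate}
The implied constants depend only on $(M,T)$ and $R$.
\end{lemma}

\begin{proof}
Every simplex of $\partial W$ is a face of a tetrahedron outside $W$, so there are $O(\eps d)$ of them. By local injectivity, each vertex lies in a bounded number of tetrahedra of $W$. This gives (ii). If two tetrahedra of $T$ share a triangle, the tetrahedra over them are paired off across the lifts of that triangle, except at lifts in $\partial W$. Since $M$ is connected, (i) follows.
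\end{proof}

A \textsl{flag} of a regular CW decomposition of a 3-manifold is a chain of closed cells $c_0\subset c_1\subset c_2\subset c_3$ with $\dim c_i=i$.

\begin{lemma}\label{lem:retri}
Let $K$ be a regular CW decomposition of a closed 3-manifold $N$, and let $A$ be a union of closed 3-cells. Let $f\colon A\to M$ be locally injective and orientation preserving, and assume that $f$ maps each open cell into an open simplex of $T$. Call a 3-cell \textsl{deep} if it lies in $A$ and all its points have $f$-distance greater than $2\ell$ from $\partial A$.

Then there are a triangulation of $N$ and a union of tetrahedra $W\subset A$ containing all deep cells, such that $f|_W$ is simplicial and $\#N-\#W$ is at most the number of flags of $K$ whose 3-cell is not deep.
\end{lemma}

\begin{proof}
By invariance of domain, $f$ is a local homeomorphism on the interior of $A$. By a \textsl{lift} of a closed simplex of $T$ we mean a continuous section of $f$ over it with values in this interior. Two lifts of the same simplex are equal or disjoint, and lifts restrict to lifts of faces. Hence the lifts form a simplicial complex $U$ on which $f$ is simplicial. If an open cell of $K$ meets an open simplex of $U$, the intersection is open and closed in the cell. Thus every open simplex of $U$ is a union of open cells of $K$.

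Let $W$ be the union of those tetrahedra of $U$ which lie in the interior of $U$ in $N$. A path in $M$ can be lifted along $f$ until the lift reaches $\partial A$. So if $x$ is an interior point of a deep cell, lifting the segments which start at $f(x)$ gives a lift $\tau\ni x$ of the tetrahedron containing $f(x)$. For the same reason, for each $y\in\tau$ all tetrahedra containing $f(y)$ have lifts through $y$. These cover a neighbourhood of $y$. Hence $\tau\subset W$, and $W$ contains the deep cell.

For every open simplex of $U$ in the interior of $U$, merge the cells of $K$ inside it into a single cell. The remaining cells form a closed set, so the result is again a regular CW decomposition. It has the simplicial complex $W$ as a subcomplex. Each of its flags is refined by at least one flag of $K$, so merging does not increase the number of flags outside $W$. Finally, in order of increasing dimension, replace each cell of positive dimension outside $W$ by the cone over its boundary. This gives a triangulation of $N$, in which each 3-cell outside $W$ contains at most as many tetrahedra as it had flags.
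\end{proof}

\begin{lemma}\label{lem:change}
\begin{enumerate}
\item Let $T'$ be a second triangulation of $M$. For small $\eps$, the manifold underlying an $\eps$-cover of $(M,T')$ of degree $d$ also underlies an $O(\eps)$-cover of $(M,T)$ of degree $d+O(\eps d)$.
\item Let $M'$ be connected, with a triangulation $S$ which makes it an $\eps$-cover of $(M,T)$ of degree $d$, where $\eps>0$. For small $\delta$, every $\delta$-cover of $(M',S)$ of degree $d'$ is a $2\eps$-cover of $(M,T)$ of degree $dd'(1+O(\delta))$.
\end{enumerate}
The implied constants depend only on $T,T'$ and $S$.
\end{lemma}

\begin{proof}
(i) By Moise's theorem we may assume that $T$ and $T'$ have a common subdivision. Given $(N,W',p)$, pull this subdivision back to $W'$, keep the other simplices of $N$ as cells, and apply Lemma~\ref{lem:retri} with $A=W'$ and $f=p$. By Lemma~\ref{lem:count}(ii), $O(\eps d)$ flags have a 3-cell which is not deep. Hence a generic point of $M$ still has $d+O(\eps d)$ preimages in the new set $W$, and the claim follows.

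(ii) Compose the two maps where both are defined, and count tetrahedra with Lemma~\ref{lem:count}(i) applied to $(M',S)$.
\end{proof}

\section{Reshetikhin-Turaev TQFT and Hodge structures}\label{sec:RT}

Here we state the known results on Reshetikhin-Turaev theory that we use, and we derive two consequences.

\medskip

Fix a modular tensor category $\C$ over $\mathbb C$. Its simple objects $a$ have duals $a^\vee$, real dimensions $d_a$ and twists $\theta_a$, and the tensor unit is labelled $0$. We write $\dim\C=\sum_a d_a^2=D^2$ with $D>0$, and $(S_{ab})$ for the unitary S-matrix. One has $\dim\C\leqslant\FP\C$, and $\C$ is \textsl{pseudo-unitary} if equality holds \cite{ENO}.

The invariant $Z$ is multiplicative under disjoint union and satisfies $Z(S^2\times S^1)=1$. The gluing anomaly is a root of unity, so $|Z(N)|$ is an invariant of oriented manifolds. For a surface of genus $g$ with boundary labels $\underline\mu$ there is a representation $\rho_g(\underline\mu)$ of a central extension of the pure mapping class group. We omit $\underline\mu$ for closed surfaces. We use the following standard facts \cite{Tu,BK,TV}, where equalities hold up to an overall root of unity.
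\begin{itemize}[leftmargin=36pt]
\item[(Z1)] If $N$ is the mapping torus of $w$, then $Z(N)=\tr\rho_g(w)$.
\item[(Z2)] If $N$ is an open book with connected binding and monodromy $w$, then $Z(N)=D^{-1}\sum_\mu d_\mu\tr\rho_g(\mu)(w)$.
\item[(Z3)] $Z(N)Z(N^{\mathrm{rev}})$ is the Turaev-Viro state sum of $\C$ on $N$.
\item[(Z4)] If $\C$ is unitary and $N$ is connected of Heegaard genus $g$, then $|Z(N)|\leqslant D^{g-1}$.
\end{itemize}

\begin{definition}
We call $\C$ \textsl{unbounded} if some $\rho_g(\underline\mu)$ preserves no positive definite Hermitian form.
\end{definition}

The representation $\rho_g(\mu_1,\dots,\mu_n)$ is the monodromy of a flat bundle $\V_g(\mu_1,\dots,\mu_n)$ on a smooth proper Deligne-Mumford stack whose coarse space is that of $\Mb_{g,n}$, see \cite[Sect.\,2]{Go1}. Over $\mathcal M_g$ this stack parametrises $s$-th roots of the $(-2)$-nd power of the Hodge line bundle $\lambda$, for an integer $s$ depending only on $\C$. We regard Chern classes on the stack as rational classes on $\Mb_{g,n}$. On a separating boundary divisor there is a gluing isomorphism
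\begin{equation}\label{eq:glue}
\V_{g+g'}\ \cong\ \bigoplus_\mu\ \V_g(\mu)\otimes\V_0(\mu,\mu^\vee)^*\otimes\V_{g'}(\mu^\vee)\,,
\end{equation}
and similarly on all other boundary strata. The bundle $\V_g(0)$ is the pullback of $\V_g$.

\begin{theorem}[Godfard \cite{Go1,Go2}]\label{thm:hodge}
The flat bundles $\V_g(\underline\mu)$ carry polarisable complex variations of Hodge structure, with rational Hodge degrees, such that all gluing and vacuum isomorphisms are isomorphisms of variations of Hodge structure.
\end{theorem}

For such a variation $\bigoplus_p E^p$ and $x\in\mathbb R$, let $F^x=\bigoplus_{p\geqslant x}E^p$. This is a holomorphic subbundle of the flat bundle. We recall three general properties \cite{Gr}.
\begin{itemize}[leftmargin=36pt]
\item[(H1)] The monodromy preserves a non-degenerate Hermitian form.
\item[(H2)] If the Higgs field $E^p\to E^{p-1}\otimes\Omega^1$ vanishes for all $p$, the monodromy is unitarisable.
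\item[(H3)] After pullback to a smooth complete curve, $\deg F^x\geqslant0$ for all $x$. The inequality is strict for some $x$ unless the pulled back Higgs field vanishes.
\end{itemize}
The last point holds because, by Griffiths' curvature formula, the curvature of $\det F^x$ is the squared norm of the Higgs field $F^x\to(\V/F^x)\otimes\Omega^1$.

\begin{lemma}\label{lem:upper}
There is a constant $C_Z>0$ with $\log|Z(N)|\leqslant C_Z\,\#N$ for all closed triangulated 3-manifolds $N$.
\end{lemma}

\begin{proof}
We may assume that $N$ is connected, and present it as an open book with connected binding and monodromy $w$. Then $N^{\mathrm{rev}}$ has monodromy $w^{-1}$. By (H1) the traces of $w$ and $w^{-1}$ are complex conjugate, so (Z2) gives $|Z(N^{\mathrm{rev}})|=|Z(N)|$. By (Z3), $|Z(N)|^2$ is the modulus of a sum of $e^{O(\#N)}$ terms, each of which is a product of $O(\#N)$ numbers from a fixed finite list.
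\end{proof}

For finite instead of unitarisable braid group images, the next statement is due to \cite{ABC}, see also \cite{LR}.

\begin{lemma}\label{lem:pseudo}
If all genus zero representations $\rho_0(\underline\mu)$ are unitarisable, then $\C$ is pseudo-unitary. Hence a category which is not pseudo-unitary is unbounded.
\end{lemma}

\begin{proof}
Since $\FP$ is a character of the fusion ring, there is a simple object $o$ with $\FP a=S_{ao}/S_{0o}$ for all $a$. Then $\FP\C=\dim\C/d_o^2$, so we must show that $|d_o|\geqslant1$. The numbers $S_{ao}^2=\FP(a)^2/\FP\C$ form a probability distribution on the simple objects.

For an endomorphism $f$ of an object $Y$ put
\[
\tau(f)=\frac1{\FP Y}\sum_b\FP(b)\,\tr\big(f\,\big|\Hom(b,Y)\big)\,.
\]
This is unchanged by conjugating $f$ or tensoring it with an identity. Write $m_{X,Y}$ for the double braiding on $X\otimes Y$. Fix a simple summand $c$ of $o\otimes o^\vee$, and draw simple objects $a_1,\dots,a_n$ independently from the above distribution. On $c\otimes a_1\otimes\dots\otimes a_n$ consider the pure braids $u_j=m_{c,a_1\otimes\dots\otimes a_j}\otimes\mathrm{id}$. By assumption they act unitarily for suitable inner products on the multiplicity spaces. So the $n\times n$ matrix of expectations $G_{ij}=\mathbb E\,\tau(u_i^{-1}u_j)$ is positive semi-definite.

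For $i<j$, the braid $u_i^{-1}u_j$ is conjugate to $m_{c,Y}\otimes\mathrm{id}$ with $Y=a_{i+1}\otimes\dots\otimes a_j$. The regular element $\sum_a\FP(a)\,a$ is an eigenvector of multiplication by any object. Therefore the expected share of $a$ in $\FP Y$ is again $S_{ao}^2$, and $G_{ij}$ equals
\[
z=\frac{1}{\theta_c\FP c}\sum_{a,b}N_{ca}^{b}\,S_{ao}S_{bo}\,\frac{\theta_b}{\theta_a}
=\frac{1}{\theta_c\FP c}\sum_k\frac{S_{ck}}{S_{0k}}\Big|\sum_b\overline{S_{kb}}\,\theta_bS_{bo}\Big|^2
=\frac{N_{co}^{o}}{\theta_c\FP c}\,.
\]
Here we used the Verlinde formula twice, and that the inner sum has modulus $|S_{ko}|$ by the modular relations.

Evaluating $G$ on the vector $(\zeta^j)_j$ with $\zeta=e^{\pm2\pi i/n}$ gives $1+2\operatorname{Re}\big(z\zeta/(1-\zeta)\big)\geqslant0$. Letting $n\to\infty$ shows that $z$ is real. The constant vector then gives $z\geqslant0$, so $\theta_c=1$. As this holds for all summands $c$ of $o\otimes o^\vee$, the morphism $m_{o,o^\vee}$ is a root of unity times the identity. Taking its categorical trace gives $|d_o|\FP(o)=d_o^2$. Thus $|d_o|=\FP(o)\geqslant1$.
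\end{proof}

\section{Growth along complete families of curves}\label{sec:growth}

Throughout this section $\C$ is unbounded. We construct mapping tori with exponentially large invariants whose fibres are arbitrarily deep covers of one surface.

\medskip

The point of the following estimate is that $c$ does not depend on the genus.

\begin{theorem}\label{thm:slope}
There are $c>0$ and $g_0$ with the following property. Let $g\geqslant g_0$, and let $B$ be a smooth complete curve with a map to the stack over $\mathcal M_g$ on which $\V_g$ is defined, such that $\deg_B\lambda>0$. Then some non-zero Hodge subbundle $F^x\subset\V_g$ satisfies
\begin{equation}
\deg_BF^x\ \geqslant\ c\cdot\deg_B\lambda\cdot\rk F^x\,.
\end{equation}
\end{theorem}

\begin{proof}
To a variation of Hodge structure we associate a weighted rank and a weighted first Chern class,
\begin{equation}\label{eq:RL}
R=\sum_pe^p\rk E^p=\int_{\mathbb R}e^x\rk F^x\,dx\,,\qquad
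L=\sum_pe^pc_1(E^p)=\int_{\mathbb R}e^xc_1(F^x)\,dx\,.
\end{equation}
Both are additive under direct sums, and for a tensor product they are $RR'$ and $LR'+RL'$. By (H3) the class $L$ is nef. We write $R_g(\mu),L_g(\mu)$ and $R_g,L_g$ for the values on $\V_g(\mu)$ and $\V_g$, and $r_\mu>0$ for the weighted rank of $\V_0(\mu,\mu^\vee)^*$.

\textsl{A test curve.} By (H2), some $\V_g(\underline\mu)$ has a non-zero Higgs field. If there are marked points, glue the curve to a second curve with the dual labels, for which the conformal block is also non-zero. Theorem~\ref{thm:hodge} then shows that $\V_h$ has a non-zero Higgs field for some $h\geqslant2$. Choose a complete curve in $\Mb_h$ tangent to a direction in which it does not vanish. After a finite base change this curve lifts to a complete curve $C$ in the stack over $\Mb_{h,1}$, and $L_h(0)\cdot C>0$ by (H3).

For $g>h$, attach a fixed smooth pointed curve of genus $g-h$ to obtain a curve $C_g$ in $\Mb_g$. In \eqref{eq:glue} every summand contributes non-negatively to $L_g\cdot C_g$. Keeping only $\mu=0$ gives
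\begin{equation}\label{eq:test}
L_g\cdot C_g\ \geqslant\ r_0\,(L_h(0)\cdot C)\,R_{g-h}\,.
\end{equation}

\textsl{Comparing weighted ranks.} The fibre of $\V_g(\mu)$ is $\Hom(\mathbf 1,\mu\otimes H^{\otimes g})$, where $H=\bigoplus_aa\otimes a^\vee$ contains $\mathbf 1$. So the set of $\mu$ with $\V_g(\mu)\neq0$ increases with $g$. Choose $m\geqslant1$ for which it is maximal. Then there is a constant $C_1$ with $R_{m+h}(\mu)\leqslant C_1R_m(\mu)$ for all $\mu$. For $g>h+m$, two applications of \eqref{eq:glue} give
\begin{equation}\label{eq:ranks}
R_g=\sum_\mu r_\mu R_{g-h-m}(\mu)R_{m+h}(\mu^\vee)
\leqslant C_1\sum_\mu r_\mu R_{g-h-m}(\mu)R_m(\mu^\vee)=C_1R_{g-h}\,.
\end{equation}

\textsl{The coefficient of $\lambda$.} For $g\geqslant3$ write $L_g=a\lambda-\sum_{i\geqslant0}b_i\delta_i$ in the standard basis of divisor classes on $\Mb_g$. A nef class satisfies Faber's inequalities \cite{Fa}
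\[
a-12b_0+b_1\geqslant0\,,\qquad 2b_0\geqslant b_i\geqslant0\,.
\]
They imply $a\geqslant10b_0$, and hence $0\leqslant b_i\leqslant a$ for all $i$. Under the attaching map, $\lambda$ pulls back to $\lambda$. Each $\delta_i$ pulls back to a sum of boundary classes of $\Mb_{h,1}$ and possibly $-\psi$, and each of these classes occurs for only one $i$. Thus $|\lambda\cdot C_g|+\sum_i|\delta_i\cdot C_g|$ is bounded by a constant $C_2$ independent of $g$, and $L_g\cdot C_g\leqslant C_2a$. Together with \eqref{eq:test} and \eqref{eq:ranks} this gives $a\geqslant cR_g$ for all large $g$, with $c>0$ independent of $g$.

The curve $B$ does not meet the boundary, so $L_g\cdot B=a\deg_B\lambda$. By \eqref{eq:RL},
\[
\int_{\mathbb R}e^x\big(\deg_BF^x-c\deg_B\lambda\cdot\rk F^x\big)\,dx\ \geqslant\ 0\,.
\]
For very negative $x$ the bundle $F^x=\V_g$ is flat and the integrand is negative. So the integrand is positive for some $x$, and for this $x$ we have $F^x\neq0$.
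\end{proof}

The next lemma turns slope into growth of the monodromy. It is an elementary relative of the main inequality in \cite{EKMZ}.

\begin{lemma}\label{lem:schwarz}
Let $B$ be a compact Riemann surface of genus $g_B\geqslant2$. There are a finite set $\mathcal S\subset\pi_1B$ and $c_B>0$ such that the following holds. If the flat bundle of a representation $\rho\colon\pi_1B\to\mathrm{GL}(V)$ has a holomorphic subbundle $F$ of slope $\sigma=\deg F/\rk F\geqslant g_B$, then
\[
\max_{\gamma\in\mathcal S}\ \log\|\rho(\gamma)\|\ \geqslant\ c_B(\sigma-g_B)
\]
for every norm on $V$.
\end{lemma}

\begin{proof}
Uniformise $B$ by the unit disc, and let $\mathbb D_r$ be the closed disc of radius $r$. Choose $r<r'<1$ such that $\mathbb D_r$ maps onto $B$, and a finite set $\mathcal S$ with $\mathbb D_{r'}\subset\mathcal S\cdot\mathbb D_r$.

Let $m=\lceil\sigma-g_B\rceil$. Since $\sigma-m>g_B-1$, the Riemann-Roch theorem gives a non-zero section of $F$ which vanishes to order at least $m$ at the image of $0$. It lifts to a holomorphic function $u$ from the disc to $V$ with $u(\gamma z)=\rho(\gamma)u(z)$. The Schwarz lemma and equivariance give
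\[
(r'/r)^m\max_{\mathbb D_r}\|u\|\ \leqslant\ \max_{\mathbb D_{r'}}\|u\|\ \leqslant\ \max_{\gamma\in\mathcal S}\|\rho(\gamma)\|\cdot\max_{\mathbb D_r}\|u\|\,.
\]
So we can take $c_B=\log(r'/r)$.
\end{proof}

\begin{construction}\label{con:kodaira}
Choose a non-isotrivial family $\mathcal X\to B$ of smooth curves over a smooth complete curve. Such families exist in every fibre genus $\geqslant3$, and they satisfy $\deg_B\lambda>0$. After a finite base change we may assume that $g_B\geqslant2$, that the family has a section, and that $s$ divides $\deg_B\lambda$. Let $\Sigma$ be the fibre and $\Gamma=\pi_1\Sigma$, so that $\pi_1\mathcal X=\Gamma\rtimes\pi_1B$. We fix this family and the set $\mathcal S$ of Lemma~\ref{lem:schwarz} for the rest of the paper.

A characteristic subgroup $\Gamma'\subset\Gamma$ of finite index $n$ gives a subgroup $\Gamma'\rtimes\pi_1B$, and hence an unramified cover $\mathcal X'\to\mathcal X$ of degree $n$. This is a family over the same curve $B$. Its fibre is the cover $\Sigma'$ of $\Sigma$ associated to $\Gamma'$, and its monodromy lifts that of $\mathcal X$. From $12\deg_B\lambda=\omega_{\mathcal X/B}^2$ we see that passing to $\mathcal X'$ multiplies $\deg_B\lambda$ by $n$. For $w\in\pi_1B$ we denote by $N(\Gamma',w)$ the mapping torus of the monodromy of $w$ on $\Sigma'$.
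\end{construction}

\begin{proposition}\label{prop:traces}
There are $c_1>0$ and $n_0$ such that for every characteristic subgroup $\Gamma'\subset\Gamma$ of index $n\geqslant n_0$ and every $k\geqslant1$, there is a product $w$ of $kj$ elements of $\mathcal S$, for some $j\geqslant3$, with
\[
\log|Z(N(\Gamma',w))|\ \geqslant\ c_1\,nkj\,.
\]
\end{proposition}

\begin{proof}
The degree of $\lambda$ for $\mathcal X'$ is divisible by $s$, so the classifying map lifts to the stack of roots. We obtain a linear representation $\rho$ of $\pi_1B$, and $|Z(N(\Gamma',w))|=|\tr\rho(w)|$ by (Z1). By Theorem~\ref{thm:slope} and Lemma~\ref{lem:schwarz} there is $c_1>0$ such that for all large $n$ we have $\max_{\gamma\in\mathcal S}\|\rho(\gamma)\|\geqslant e^{3c_1n}$ in every norm.

The infimum of the left-hand side over all norms is the joint spectral radius of $\rho(\mathcal S)$. By the Berger-Wang theorem \cite{BW}, this is also the supremum of $r(\rho(u))^{1/l}$, where $u$ runs over products of $l\geqslant1$ elements of $\mathcal S$ and $r$ is the spectral radius. Choose $u$ with $r(\rho(u))\geqslant e^{2c_1nl}$. Every matrix $A$ satisfies $\limsup_i|\tr A^i|^{1/i}=r(A)$. Applying this to $A=\rho(u)^k$, we can take $w=u^{ki}$ and $j=li$ for a suitable large $i$.
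\end{proof}

\section{Hyperbolic manifolds as covers with defects}\label{sec:hyp}

We now show that deep covers of one hyperbolic 3-manifold can be tiled almost entirely by the tetrahedra of another. We also construct hyperbolic models of mapping cylinders to which this applies. No TQFT is involved in this section.

\medskip

Let $G=\mathrm{PSL}_2(\mathbb C)$, and let $M=\Lambda\backslash\HH$ be a closed hyperbolic 3-manifold with a geodesic triangulation $T$. A map between geodesic simplices is \textsl{straight} if, in the hyperboloid model, it is induced by the linear map which matches their vertices. Straight maps are projective in the Klein model, and they restrict to straight maps on faces.

\begin{lemma}\label{lem:approx}
Let $\Gamma\subset G$ be a torsion-free cocompact lattice or a quasi-Fuchsian closed surface group. Let $Q\subset\Gamma\backslash\HH$ be a compact 3-dimensional submanifold with a geodesic triangulation, and let $\eta>0$. Then there is a finite index subgroup $\Gamma_0\subset\Gamma$ with the following property. For every $\Gamma'\subset\Gamma_0$ of finite index $n$ in $\Gamma$, the associated cover $Q'$ of $Q$ contains a union $A$ of all but at most $\eta n$ of its tetrahedra, and there is a locally injective, orientation preserving map $f\colon A\to M$ which on each tetrahedron lifts to a straight $(1+\eta)$-bi-Lipschitz embedding into $\HH$.
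\end{lemma}

\begin{proof}
Let $\Omega=\Lambda\backslash G$. A point $x=\Lambda g\in\Omega$ defines a covering map $\HH\to M$ by $z\mapsto x\cdot z=\Lambda gz$. The right action of $\Gamma$ on $\Omega$ preserves the Haar probability measure, and it is ergodic by Moore's theorem.

The group $\Gamma$ has property $\mathrm{EMD}^*$, see \cite{BT} and \cite[Sect.\,3]{FLPS}. For lattices this rests on Agol's virtual fibring theorem \cite{Ag}. The property says that every ergodic probability measure preserving action is weakly contained in the action on the profinite completion. For us it means the following. Given a finite measurable partition $(\Omega_i)$ of $\Omega$ and a finite set $E\subset\Gamma$, there is a finite quotient $\Gamma/\Gamma_0$ with a partition $(Y_i)$ such that for all $\gamma\in E$ the density of $Y_i\gamma\cap Y_j$ is as close as we like to the measure of $\Omega_i\gamma\cap\Omega_j$.

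Fix $\delta>0$. Take the sets $\Omega_i$ so small that they and their translates under $E$ have diameter less than $\delta/2$. Pick $x_i\in\Omega_i$, and define $x\colon\Gamma\to\Omega$ by $x(y)=x_i$ if the class of $y$ lies in $Y_i$. Call $y$ \textsl{good} if $x(y\gamma)$ is $\delta$-close to $x(y)\gamma$ for all $\gamma\in E$. This can only fail if $y\gamma$ lies in some $Y_i\gamma\cap Y_j$ with $\Omega_i\gamma\cap\Omega_j=\emptyset$. So we can arrange that all but a fraction $\delta$ of the classes are good.

Lift the triangulation of $Q$ to $\HH$ and choose one vertex $v$ in each $\Gamma$-orbit. Every vertex is then uniquely of the form $yv$. We take $E$ such that all vertices in the stars of the chosen vertices have $y\in E$. Set
\[
f(yv)=x(y)\cdot v\,.
\]
This is invariant under $\Gamma_0$. If $y$ is good and $y\gamma v'$ is a vertex in the star of $yv$, then $f(y\gamma v')=x(y\gamma)\cdot v'$ is $O(\delta)$-close to $x(y)\gamma\cdot v'$. Thus on the vertices of this star, $f$ is the composite of a displacement by $O(\delta)$ in $\HH$ with the covering map $z\mapsto x(y)y^{-1}\cdot z$.

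Extend the displacement to the star by straight maps. A finite geodesic complex stays embedded when its vertices are moved slightly. So for small $\delta$ the extension is an orientation preserving embedding, which is $(1+\eta)$-bi-Lipschitz on each tetrahedron. The covering maps attached to two good vertices of one tetrahedron are $O(\delta)$-close on it. Hence the two extensions give the same map from that tetrahedron to $M$. Let $A$ be the union of the tetrahedra all of whose vertices are good. It omits $O(\delta n)$ tetrahedra of $Q'$, and the lemma follows for small $\delta$.
\end{proof}

\begin{construction}\label{con:overlay}
Let a closed 3-manifold $N$ be decomposed into tetrahedra, and let $A$ be a union of some of them. Let $f\colon A\to M$ be locally injective and orientation preserving, and suppose that on each tetrahedron it lifts to a homeomorphism onto a geodesic simplex of diameter at most $2$, taking faces to faces.

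Intersect these geodesic simplices with the simplices of the lift of $T$ to $\HH$. This cuts the tetrahedra of $A$ into convex polytopes, compatibly along faces. Together with the simplices outside $A$ we get a regular CW decomposition $K$ of $N$ to which Lemma~\ref{lem:retri} applies. A set of diameter $2$ meets a bounded number of simplices of the lift of $T$. Hence each original tetrahedron contains at most $m_T$ flags of $K$, where $m_T$ depends only on $(M,T)$.
\end{construction}

\begin{proposition}\label{prop:transfer}
Let $M_1$ be another closed connected hyperbolic 3-manifold, and let $\eps>0$. Then some connected finite cover $M_1'$ of $M_1$ underlies an $\eps$-cover of $(M,T)$ of degree at most $(1+\eps)\Vol(M_1')/\Vol(M)$.
\end{proposition}

\begin{proof}
Triangulate $M_1$ by geodesic simplices of diameter at most $1$. Apply Lemma~\ref{lem:approx} to $Q=M_1$ with small $\eta$, followed by Construction~\ref{con:overlay} and Lemma~\ref{lem:retri}. A cell which is not deep lies in a tetrahedron within distance $4\ell$ of one outside $A$. There are $O(\eta n)$ such tetrahedra. So $O(\eta n)$ new tetrahedra lie outside $W$, and the volume of $W$, measured by pulling back along $f$, is $n\Vol(M_1)(1+O(\eta))$. In particular we have an $O(\eta)$-cover. By Lemma~\ref{lem:count}(i) the same volume equals $d\Vol(M)(1+O(\eta))$. Now let $\eta$ be sufficiently small.
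\end{proof}

To treat the mapping tori of Proposition~\ref{prop:traces} we will cut them into mapping cylinders. We need hyperbolic models for these whose geometry near the boundary is controlled independently of the mapping class. Let $X$ be a complex structure on $\Sigma$, and let $d_{\mathrm{WP}}$ be the Weil-Petersson distance.

\begin{lemma}\label{lem:blocks}
There is a constant $C_0$ with the following property. For every $R>0$ there are a triangulation $\mathcal P$ of $\Sigma$ and a constant $C_R$, such that for every mapping class $w$ some quasi-Fuchsian manifold has a geodesically triangulated compact core $Q_w$ satisfying:
\begin{enumerate}
\item both boundary components are simplicially identified with $(\Sigma,\mathcal P)$, and with these identifications $Q_w$ is the mapping cylinder of $w$;
\item all simplices have diameter at most $1$, and at most $C_R$ of them come within distance $R$ of the boundary;
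\item $\Vol(Q_w)\leqslant C_0\,d_{\mathrm{WP}}(X,wX)+C_R$.
\end{enumerate}
\end{lemma}

\begin{proof}
By simultaneous uniformisation there is a quasi-Fuchsian manifold whose two conformal boundary components are copies of $X$, with markings that differ by $w$. We use the foliation of its ends by the Epstein surfaces of the Poincar\'e metric, see \cite{KrS,BBB}. If $q$ is the Schwarzian derivative of an end, then for $t_0$ large in terms of $\|q\|_\infty$ this foliation identifies a neighbourhood of the end, disjoint from the convex core, with $\Sigma\times[t_0,\infty)$. The metric takes the form $dt^2+h_{q,t}$, where $h_{q,t}$ depends only on $(X,q,t)$, and smoothly on $(q,t)$. By Nehari's bound, $\|q\|_\infty\leqslant3/2$. So $t_0$ can be chosen independently of $w$, and the metrics on the ends belong to one compact family.

Consider the collar $\Sigma\times[t_0+1,t_0+R+5]$. Choose a smooth triangulation of it and subdivide finely, keeping the shapes of the simplices in a compact family. For a fine enough subdivision and each of the above metrics, replacing all simplices by the geodesic simplices with the same vertices is a $C^1$-small perturbation of the inclusion. It is therefore an embedding isotopic to the inclusion, see \cite[\S\S8--9]{Mu}. We also make all simplices smaller than $1/2$ in diameter. Use this triangulation in both ends, let $\mathcal P$ be its restriction to the outer boundary, and let $Q_w$ be the compact region bounded by the two outer boundaries.

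The region between the two collars is a compact hyperbolic polyhedron. Triangulate it by small geodesic simplices, subdividing its boundary, and extend this subdivision to the adjacent simplices of the collars by coning. This changes nothing within distance $R$ of the boundary of $Q_w$, so (i) and (ii) hold.

By the definition of the renormalised volume $V_R$, the volume enclosed by two Epstein surfaces differs from $V_R$ by their integrated mean curvature and a term depending only on the level and the genus. Hence $\Vol(Q_w)-V_R$ is bounded independently of $w$. Now (iii) follows from Schlenker's inequality $V_R\leqslant C_0\,d_{\mathrm{WP}}(X,wX)$, in which $C_0$ depends only on the genus \cite{Sch}.
\end{proof}

\section{The volume formula}\label{sec:volume}

We now put the previous sections together. For a closed connected 3-manifold $M$ with a triangulation $T$, let $F_\eps(M,T)$ be the supremum in \eqref{eq:F0}. It is monotone in $\eps$, and at most $C_Z(1+\eps)\#T$ by Lemma~\ref{lem:upper}. By Lemma~\ref{lem:change}(i), its limit $F_0(M)$ is independent of $T$. So the free energy \eqref{eq:F} is a well-defined real number.

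\begin{lemma}\label{lem:compare}
For closed connected hyperbolic 3-manifolds $M_1$ and $M$ we have
\[
\frac{F_\C(M_1)}{\Vol(M_1)}\ \leqslant\ \frac{F_0(M)}{\Vol(M)}\,.
\]
\end{lemma}

\begin{proof}
Let $M_1'$ be as in Proposition~\ref{prop:transfer}, with degree $d$ over $(M,T)$. Lemma~\ref{lem:change}(ii) gives $F_0(M_1')\leqslant d\,F_{2\eps}(M,T)$. Hence
\[
\frac{F_\C(M_1)}{\Vol(M_1)}\ \leqslant\ \frac{F_0(M_1')}{\Vol(M_1')}\ \leqslant\ (1+\eps)\frac{F_{2\eps}(M,T)}{\Vol(M)}\,,
\]
and we let $\eps\to0$.
\end{proof}

\begin{proposition}\label{prop:positive}
If $\C$ is unbounded, there is $c_2>0$ with $F_0(M)\geqslant c_2\Vol(M)$ for all closed connected hyperbolic 3-manifolds $M$.
\end{proposition}

\begin{proof}
We use Construction~\ref{con:kodaira} and let $\pi_1B$ act on $\Sigma$ by monodromy. Choose $C_{\mathcal S}>0$ with $C_0\,d_{\mathrm{WP}}(X,\gamma X)\leqslant C_{\mathcal S}$ for all $\gamma\in\mathcal S$. Neither $C_{\mathcal S}$ nor the constant $c_1$ of Proposition~\ref{prop:traces} depends on $M$. Fix $M$, a geodesic triangulation $T$, and a small $\eps>0$. We make the following choices, in this order.
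\begin{itemize}
\item[(1)] Apply Lemma~\ref{lem:blocks} with $R=4\ell+1$, and set $C_T=m_T(C_R+1)$. This constant depends on $(M,T)$ but not on any later choice.
\item[(2)] Choose a large integer $k$, to be specified in terms of $C_R,C_T$ and $\eps$. For each of the finitely many products $u$ of $k$ elements of $\mathcal S$, the triangle inequality gives $\Vol(Q_u)\leqslant C_{\mathcal S}k+C_R$. We require $k$ to be so large that this is at most $2C_{\mathcal S}k$.
\item[(3)] Apply Lemma~\ref{lem:approx} to each $Q_u$. Take $\eta$ so small that $(1+\eta)^3\leqslant2$, and that in a cover of degree $n$ at most $n$ tetrahedra come within distance $4\ell$ of an omitted one.
\item[(4)] Choose a characteristic subgroup $\Gamma'\subset\pi_1\Sigma$ of finite index $n\geqslant n_0$ which lies in all the subgroups obtained in (3).
\item[(5)] By Proposition~\ref{prop:traces}, choose $w=u_1\cdots u_j$ with each $u_i$ as in (2), such that $N=N(\Gamma',w)$ satisfies $\log|Z(N)|\geqslant c_1nkj$.
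\end{itemize}

By Lemma~\ref{lem:blocks}(i), $N$ is obtained by gluing the $n$-fold covers of the $Q_{u_i}$ in a cycle, along simplicial isomorphisms of their boundaries. Let $A\subset N$ be the union of the sets provided by (3), with the tetrahedra that meet a gluing surface removed. The maps from (3) combine to a map $f\colon A\to M$. Apply Construction~\ref{con:overlay} and Lemma~\ref{lem:retri}. A cell which is not deep lies in a tetrahedron within distance $R$ of a gluing surface, or within distance $4\ell$ of a tetrahedron omitted in (3). So the new triangulation satisfies
\[
\#N-\#W\ \leqslant\ C_T\,nj\,.
\]
On the other hand, Lemma~\ref{lem:upper} applies to this triangulation and gives $\#N\geqslant c_1nkj/C_Z$. As $C_T$ does not depend on $k$, we can choose $k$ in (2) so large that $(N,W,f)$ is an $\eps$-cover.

Measured by pulling back along $f$, the volume of $W$ is at most $4C_{\mathcal S}nkj$ by (2) and (3). For small $\eps$ it is at least $d\Vol(M)/2$ by Lemma~\ref{lem:count}(i). Therefore
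\[
F_\eps(M,T)\ \geqslant\ \frac{c_1nkj}{d}\ \geqslant\ \frac{c_1}{8C_{\mathcal S}}\Vol(M)\,.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:unitary}
If $\C$ is unitary and $M$ has Heegaard genus $g$, then $F_0(M)\leqslant g\log D$.
\end{lemma}

\begin{proof}
Choose a handle decomposition of $M$ with $g$ handles of index one, and a triangulation in which all handles and their attaching regions are subcomplexes. Let $(N,W,p)$ be an $\eps$-cover of degree $d$. Go through the lifts of handles to the interior of $W$ in order of increasing index, and keep a lift if its attaching region lies in the union of those already kept. This gives a submanifold $N_0\subset N$ with a handle decomposition. It contains all points whose $p$-distance from $\partial W$ exceeds a constant.

By Lemma~\ref{lem:count}, $N_0$ has at most $gd+O(\eps d)$ handles of index one, and $O(\eps d)$ simplices lie outside $N_0$. We obtain $N$ from a regular neighbourhood of $N_0$ by attaching one handle for each of these simplices. So the Heegaard genera of the components of $N$ add up to at most $gd+O(\eps d)$. The claim follows from (Z4) and $D\geqslant1$.
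\end{proof}

\begin{theorem}\label{thm:main}
Let $v_\C$ be the infimum of $F_0(M)/\Vol(M)$ over all closed connected oriented hyperbolic 3-manifolds $M$. Then:
\begin{enumerate}
\item $F_\C(M)=v_\C\Vol(M)$ for every such $M$;
\item $v_\C>0$ if $\C$ is unbounded, and in particular if $\C$ is not pseudo-unitary;
\item $v_\C=0$ if $\C$ is unitary.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{eq:F}, the ratio $F_\C(M)/\Vol(M)$ is the infimum of $F_0(M')/\Vol(M')$ over the finite covers $M'$ of $M$. So it is at least $v_\C$. Lemma~\ref{lem:compare} gives the opposite inequality, which proves (i). Part (ii) is Proposition~\ref{prop:positive} together with Lemma~\ref{lem:pseudo}. For (iii), take the cyclic covers of a closed hyperbolic surface bundle over the circle. They have bounded Heegaard genus and unbounded volume, so $v_\C=0$ by Lemma~\ref{lem:unitary}.
\end{proof}

\medskip
\noindent\textbf{\textsl{Seifert manifolds}: }
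By Lemma~\ref{lem:upper}, $F_\C(M)$ is at most $C_Z$ times the infimum of $\#T'/[M':M]$ over all triangulated finite covers $(M',T')$. This infimum vanishes for aspherical Seifert manifolds \cite{FFM}. Thus $F_\C$ is the same multiple of the Gromov norm on these manifolds as on hyperbolic ones.

\medskip
\noindent\textbf{\textsl{The Yang-Lee category}: }
This category has two simple objects, of dimensions $1$ and $(1-\sqrt5)/2$. We have $\dim\C=(5-\sqrt5)/2$ and $\FP\C=(5+\sqrt5)/2$. Hence $v_\C>0$, and $\Vol(M)=F_\C(M)/v_\C$ for every closed connected oriented hyperbolic 3-manifold.

\medskip
\noindent\textbf{\textsl{Galois conjugates of unitary theories}: }
Suppose that $\FP\C$ is not an integer. Then some Galois conjugate $\C^\sigma$ is not pseudo-unitary, since otherwise the algebraic integer $\dim\C=\FP\C$ would be equal to all its conjugates. So $v_{\C^\sigma}>0$. Up to sign, the invariants of $\C^\sigma$ are the conjugates of those of $\C$. Thus the invariants of $\C$ determine the volume in the sense of Theorem~\ref{thm:main} even if $\C$ is unitary.

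As an example, take the category $\widehat{\mathfrak{sl}}(2)_{16}$ used in \cite{CRS} to separate embedded tori. It is unitary of dimension $9/\sin^2(\pi/18)$, so its own constant is zero. Its conjugate of dimension $9/\sin^2(5\pi/18)$ has a positive constant.

\end{document}
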